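\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}

\begin{document}
\def\thesection{\arabic{section}}
\def\thesubsection{\thesection.\Alph{subsection}}

\title{On an Elementary Derivation of the Corner Points of a Weak Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sason bounded the rate of one user of a weak two-user Gaussian interference channel (GIC)
when the other user operates within $\varepsilon$ of its single-user capacity. He deduced
that the corner points conjectured by Costa are correct in the limit of large powers.
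This paper proves his theorem from first principles, with one misprinted index corrected,
and strengthens its conclusion on the corner points to all finite powers. Apart from Fano's
inequality, the converse uses only the chain rule, the fact that conditioning reduces entropy,
linear changes of variables, and the maximum-entropy property of the Gaussian distribution.
Sason's two explicit bounds follow from one short lemma on exchangeable vectors. The exact
corner points follow from a second short lemma, in which a receiver is handed another noisy
copy of its interference. The exact corner points were already known, through optimal transport,
the I-MMSE relation, or auxiliary receivers. None of these tools is needed here, and no outer
bound or entropy power inequality is quoted.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Over a block of $n$ channel uses, a two-user Gaussian interference channel (GIC) in standard
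form is described by
\begin{align}
Y_1 &= X_1+\sqrt{a_{12}}\,X_2+Z_1, \\
Y_2 &= \sqrt{a_{21}}\,X_1+X_2+Z_2.
\end{align}
The codewords $X_1,X_2\in\reals^n$ carry independent messages and satisfy
$\E\|X_i\|^2\le nP_i$, where $P_1,P_2>0$. The noises $Z_1,Z_2$ are standard Gaussian vectors,
independent of the inputs. Each receiver decodes on its own, so $Z_1$ and $Z_2$ may be taken
to be independent of each other. The GIC is \emph{weak} if $0<a_{12},a_{21}<1$.
All logarithms are natural, and we write
\begin{equation}
C_i \triangleq \frac12\log(1+P_i), \quad
R_1^* \triangleq \frac12\log\Bigl(1+\frac{a_{21}P_1}{1+P_2}\Bigr), \quad
R_2^* \triangleq \frac12\log\Bigl(1+\frac{a_{12}P_2}{1+P_1}\Bigr).
\end{equation}

At a \emph{corner point} of the capacity region, one user has rate $C_i$ and the other has
the largest rate compatible with this. Suppose that $R_1=C_1$. Following \cite{Sason15}, we ask:
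\begin{question}
How large can $R_2$ be?
\end{question}
\begin{question}
\label{q:decode}
At that rate, can receiver~1 recover both messages?
\end{question}
Costa proposed an answer in \cite{Costa85}. It became a conjecture after a gap in the proof
was noticed in \cite{Sason04}.
\begin{conjecture}
\label{conj:costa}
For rate pairs in the capacity region, $R_1\ge C_1-\varepsilon$ implies $R_2\le R_2^*+o(1)$
as $\varepsilon\to0$, and likewise with the users exchanged.
\end{conjecture}

\subsection{On Sason's Bounds for Weak GICs}
The main theorem of Sason \cite[Theorem~1]{Sason15} gives two explicit upper bounds on $R_2$
when $R_1\ge C_1-\varepsilon$. It concludes that Conjecture~\ref{conj:costa} holds as
$P_1,P_2\to\infty$. The first bound is extracted from the outer bound of Etkin, Tse and Wang
\cite{ETW08}, and the second from that of Kramer \cite{Kramer04}. Kramer's bound rests in turn
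on the equivalence of one-sided and degraded GICs \cite{Costa85}, on Sato's reduction to a
broadcast channel \cite{Sato78}, and on Bergmans' converse \cite{Bergmans74}, which uses the
entropy power inequality (EPI). Polyanskiy and Wu \cite{PW16} later obtained it directly from
the EPI.

\subsection{On the Known Proofs of Conjecture~\ref{conj:costa}}
The conjecture is now a theorem. Polyanskiy and Wu \cite{PW16} proved it by combining
Talagrand's transportation inequality, a continuity estimate for entropy in the Wasserstein
distance, and Costa's EPI \cite{Costa85b}. Bustin, Poor and Shamai \cite{BPS15} gave a proof
through the I-MMSE relation. The most direct proof that we know is Rioul's \cite{Rioul16}.
It uses the Knothe map, Stein's lemma, a regularity estimate for the logarithm of a density,
and the concavity of mutual information in the signal-to-noise ratio (SNR). Gohari and Nair
\cite{GN22} showed with auxiliary receivers that the error term in the conjecture is
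$O(\varepsilon)$; see also \cite{GNN21}.

\subsection{Organization of This Paper}
Section~\ref{sec:main} states a theorem that contains \cite[Theorem~1]{Sason15} and
Conjecture~\ref{conj:costa} for weak GICs, and proves it by elementary manipulations of entropy.
Sason's explicit bounds are derived in Section~\ref{sec:explicit}, and the exact corner points
in Section~\ref{sec:exact}. Neither of these subsections depends on the other.
Section~\ref{sec:discussion} explains the corrected index and identifies the ideas taken from
earlier work. Section~\ref{sec:summary} concludes.

\section{On the Corner Points of a Weak GIC}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $(R_1,R_2)$ lie in the capacity region of a weak GIC, and let $R_1\ge C_1-\varepsilon$
for some $\varepsilon>0$. Then, with $\kappa\triangleq\frac{1}{a_{12}}-1$,
\begin{align}
R_2 &\le R_2^*+\frac12\log\Bigl(1+\frac{P_2}{(1+a_{21}P_1)(1+a_{12}P_2)}\Bigr)+2\varepsilon,
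\label{eq:A}\\
R_2 &\le \frac12\log\Bigl(1+\frac{P_2}{1+P_1}\Bigr)
+\Bigl(1+\frac{1+P_1}{a_{12}P_2}\Bigr)\varepsilon,
\label{eq:B}\\
R_2 &\le R_2^*+\frac{\sqrt{2\kappa\varepsilon}}{P_1}
+\Bigl(2+\frac{\kappa(1+P_1)^2}{P_1^2}\Bigr)\varepsilon.
\label{eq:C}
\end{align}
The same bounds hold with the indices $1$ and $2$ exchanged. Moreover, for all $P_1,P_2>0$:
\begin{enumerate}
\item Conjecture~\ref{conj:costa} is true, and its bound is attained.
\item The corner points are exactly $(C_1,R_2^*)$ and $(R_1^*,C_2)$.
\item Question~\ref{q:decode} has a positive answer.
\end{enumerate}
\end{theorem}

Inequalities \eqref{eq:A} and \eqref{eq:B} are the bounds of \cite[Theorem~1]{Sason15}.
In that paper \eqref{eq:B} is printed with $a_{21}$ in place of $a_{12}$, and
Example~\ref{ex:index} shows that this has to be corrected. Sason's two-sided estimates of the
corner points follow from \eqref{eq:A} and \eqref{eq:B} as $\varepsilon\to0$, together with the
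achievability of $(C_1,R_2^*)$ and $(R_1^*,C_2)$. He obtains Items~1--3 in the limit
$P_1,P_2\to\infty$, where the middle term of \eqref{eq:A} vanishes. The additional bound
\eqref{eq:C} removes the need for this limit.

\subsection{Preliminary Steps}
\label{sec:prelim}
Throughout, $Z$ is a standard Gaussian vector in $\reals^n$, independent of the inputs.
For a random vector $V$ that is independent of $Z$ and has a finite second moment, let
\begin{equation}
I_V(\gamma)\triangleq\frac1n\,I(V;\sqrt\gamma\,V+Z)
=\frac1n\bigl[h(\sqrt\gamma\,V+Z)-h(Z)\bigr], \qquad \gamma>0.
\end{equation}
Every differential entropy below is finite, since its argument has a finite second moment and
an independent nondegenerate Gaussian summand. We use two elementary facts.
\begin{itemize}
\item[(F1)] If $\E\|V\|^2\le np$, then $h(V)\le h(Z)+\frac n2\log p$.
\item[(F2)] $I_V(\gamma)$ is nondecreasing in $\gamma$, and $I_V(\gamma)-\frac12\log\gamma$
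is nonincreasing.
\end{itemize}
Fact (F1) is the Gaussian maximum-entropy bound. The two functions in (F2) equal
$\frac1n I(V;V+Z/\sqrt\gamma)$ and $\frac1n[h(V+Z/\sqrt\gamma)-h(Z)]$. Lowering $\gamma$ adds
independent noise, which cannot raise the former or lower the latter.

The right-hand sides of \eqref{eq:A}--\eqref{eq:C} are continuous in $\varepsilon$. By Fano's
inequality, it therefore suffices to prove these bounds for $R_i=\frac1nI(X_i;Y_i)$, where
$X_1,X_2$ are arbitrary independent vectors that meet the power constraints. Subtracting the
means changes no mutual information and increases no power, so we take both inputs to be
centered. Abbreviate
\[
a\triangleq a_{12},\qquad b\triangleq a_{21},\qquad t\triangleq 1+P_1,\qquad
U\triangleq\sqrt a\,X_2,
\]
so that $Y_1=X_1+U+Z_1$. Revealing to each receiver the input of the other user gives
\begin{equation}
I_{X_1}(1)\ge R_1\ge C_1-\varepsilon, \qquad R_2\le I_{X_2}(1)=I_U(1/a).
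\label{eq:clean}
\end{equation}
Also, $nR_1=h(Y_1)-h(U+Z_1)$, and (F1) gives $h(Y_1)\le h(Z)+n(C_1+R_2^*)$. Hence
\begin{equation}
I_{X_2}(a)=I_U(1)\le R_2^*+\varepsilon.
\label{eq:low}
\end{equation}
It remains to pass from the low SNR in \eqref{eq:low} to the higher SNR at receiver~2.

\subsection{Proof of the Bounds \eqref{eq:A} and \eqref{eq:B}}
\label{sec:explicit}
Both bounds come from the next lemma, which is applied once to each user. Its statement is the
special case of the EPI \cite{Stam59} in which one summand is Gaussian. For this case,
conditioning alone gives a proof.

\begin{lemma}
\label{lem:exch}
If $\E\|X\|^2<\infty$ and $0<\gamma<1$, then
$e^{2I_X(\gamma)}\ge 1-\gamma+\gamma\,e^{2I_X(1)}$.
\end{lemma}
\begin{proof}
Fix integers $0<j<k$, and put $\lambda=j/k$ and $A=\sqrt\gamma\,(X+Z)$. Let $G_1,\dots,G_k$ be
i.i.d.\ centered Gaussian vectors, independent of $(X,Z)$, with covariance
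$\frac{1-\gamma}{1-\lambda}$ times the identity. With $\bar G$ denoting their average, set
\[
V_i=\frac{A}{\sqrt j}+G_i-\bar G, \qquad i=1,\dots,k.
\]
These vectors are exchangeable, so
$h(V_{i+1}|V_1,\dots,V_i)\le h(V_{i+1}|V_2,\dots,V_i)=h(V_i|V_1,\dots,V_{i-1})$.
The terms of the chain rule are thus nonincreasing, and
\begin{equation}
h(V_1,\dots,V_j)\ge\lambda\,h(V_1,\dots,V_k).
\label{eq:han}
\end{equation}

For $m\in\{j,k\}$, apply to $(V_1,\dots,V_m)$ an orthogonal $m\times m$ matrix with first row
$(1,\dots,1)/\sqrt m$. The other rows sum to zero, so they cancel $A$ and $\bar G$. They produce
$m-1$ independent copies of $G_1$, which are independent of the first output. The first output
is $\sqrt{m/j}\,A$ plus independent Gaussian noise of variance
$\frac{1-\gamma}{1-\lambda}\,(1-\frac mk)$. It is distributed as $\sqrt\gamma X+Z$ if $m=j$,
and it equals $A/\sqrt\lambda$ if $m=k$. So \eqref{eq:han} reads
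$h(\sqrt\gamma X+Z)\ge\lambda\,h(A/\sqrt\lambda)+(1-\lambda)\,h(G_1)$, that is,
\[
2I_X(\gamma)\ge\lambda\log\frac{\gamma\,e^{2I_X(1)}}{\lambda}
+(1-\lambda)\log\frac{1-\gamma}{1-\lambda}.
\]
The right-hand side is continuous in $\lambda$, so this holds for every $\lambda\in(0,1)$.
Choosing $\lambda$ to make the two fractions equal gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
Lemma~\ref{lem:exch} for $X_1$, together with \eqref{eq:clean}, gives
\begin{equation}
e^{2I_{X_1}(b)}\ge 1-b+b(1+P_1)e^{-2\varepsilon}\ge(1+bP_1)\,e^{-2\varepsilon}.
\label{eq:user1}
\end{equation}
Let $S=U+Z_1$ and $c=\frac{\sqrt a\,P_2}{1+aP_2}$. Then
\[
nR_2\le I(X_2;S)+I(X_2;Y_2|S)\le nI_U(1)+h(Y_2-cS)-h(\sqrt b\,X_1+Z_2).
\]
The vector $Y_2-cS=\sqrt b\,X_1+Z_2+\frac{X_2-\sqrt a\,P_2Z_1}{1+aP_2}$ has power at most
$1+bP_1+\frac{P_2}{1+aP_2}$. By (F1),
\[
R_2\le I_U(1)+\frac12\log\Bigl(1+bP_1+\frac{P_2}{1+aP_2}\Bigr)-I_{X_1}(b).
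\]
Substituting \eqref{eq:low} and \eqref{eq:user1} yields \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
Let $s=1+\frac{t}{aP_2}$. Lemma~\ref{lem:exch} for $X_2$, together with \eqref{eq:clean} and
\eqref{eq:low}, gives
\[
e^{2R_2}\le1+\frac{(1+aP_2/t)\,e^{2\varepsilon}-1}{a}
=1+\frac{P_2}{t}\bigl(1+s(e^{2\varepsilon}-1)\bigr)
\le\Bigl(1+\frac{P_2}{t}\Bigr)e^{2s\varepsilon}.
\]
The last step uses Bernoulli's inequality, $1+s(e^{2\varepsilon}-1)\le e^{2s\varepsilon}$.
\end{proof}

\subsection{Proof of the Bound \eqref{eq:C} and of Items 1--3}
\label{sec:exact}
Suppose that receiver~1 is given a second noisy copy of $U$. Once $X_1$ is known, this copy
raises the SNR of $U$ from $1$ to $1+x$, say. On the other hand, the two observations can be
recombined so that $U$ appears in only one of them, at an SNR strictly below $1+x$. The
difference between these two SNRs costs user~1 some rate. For $x>0$, define
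\begin{equation}
\delta(x)\triangleq\frac{P_1^2\,x}{1+t^2x}=1+x-\frac{(1+tx)^2}{1+t^2x}.
\label{eq:delta}
\end{equation}
This function is increasing, and $0<\delta(x)<1$.

\begin{lemma}
\label{lem:genie}
For every $x>0$,
\[
I_U(1+x)-I_U\bigl(1+x-\delta(x)\bigr)\le C_1-\frac1n\,I(X_1;Y_1).
\]
\end{lemma}
\begin{proof}
Let $T=\sqrt x\,U+N$, where $N$ is a new independent standard Gaussian vector. Define
\begin{align*}
K&\triangleq\sqrt x\,Y_1-T=\sqrt x\,(X_1+Z_1)-N,\\
L&\triangleq\frac{Y_1+t\sqrt x\,T}{1+tx}=U+W,
\qquad\text{where } W\triangleq\frac{X_1+Z_1+t\sqrt x\,N}{1+tx}.
\end{align*}
The linear map $(Y_1,T)\mapsto(K,L)$ has determinant $1$, and $W$ is independent of $U$.
Therefore
\[
h(Y_1,T)=h(K,L)\le h(K)+h(L)=h(K)+h(W)+I(U;L).
\]
The powers of $K$ and $W$ are at most $1+tx$ and $\frac{t}{1+tx}$, whose product is $t$.
By (F1), $h(K)+h(W)\le2h(Z)+nC_1$. Given $X_1$, the vector $L$ is $U$ in Gaussian noise of
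variance $\frac{1+t^2x}{(1+tx)^2}$. Since $U$ and $X_1$ are independent, \eqref{eq:delta} gives
$I(U;L)\le I(U;L|X_1)=nI_U(1+x-\delta(x))$. Hence
\begin{equation}
h(Y_1,T)\le2h(Z)+nC_1+nI_U\bigl(1+x-\delta(x)\bigr).
\label{eq:upper}
\end{equation}
Next, a rotation takes $(U+Z_1,\sqrt x\,U+N)$ to $(\sqrt{1+x}\,U+Z',Z'')$, where $Z',Z''$ are
standard Gaussian vectors independent of each other and of $U$. So
\begin{equation}
h(Y_1,T|X_1)=2h(Z)+nI_U(1+x).
\label{eq:lower}
\end{equation}
Subtract \eqref{eq:lower} from \eqref{eq:upper}, and use $I(X_1;Y_1)\le I(X_1;Y_1,T)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:C}]
Fix $x>0$. Since $\delta$ and $I_U$ are nondecreasing, Lemma~\ref{lem:genie} applied at
$\gamma-1$ gives
\begin{equation}
I_U(\gamma)\le I_U\bigl(\gamma-\delta(x)\bigr)+\varepsilon,
\qquad\forall\,\gamma\ge1+x.
\label{eq:step}
\end{equation}
Start at $\gamma=1/a=1+\kappa$, and apply \eqref{eq:step} until the argument is at most $1+x$.
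This takes at most $1+\kappa/\delta(x)$ steps. By (F2), $I_U(1+x)\le I_U(1)+\frac x2$.
Combining this with \eqref{eq:clean} and \eqref{eq:low}, we get
\[
R_2\le I_U(1+x)+\Bigl(1+\frac{\kappa}{\delta(x)}\Bigr)\varepsilon
\le R_2^*+\frac x2+\Bigl(2+\frac{\kappa t^2}{P_1^2}+\frac{\kappa}{P_1^2\,x}\Bigr)\varepsilon.
\]
The choice $x=\sqrt{2\kappa\varepsilon}/P_1$ yields \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Items 1--3]
Use independent Gaussian codebooks, and let both receivers decode message~2 while treating
$X_1$ as noise. This succeeds at every rate below $R_2^*$, because
$\frac{aP_2}{1+P_1}\le\frac{P_2}{1+bP_1}$. Receiver~1 then removes $U$ and decodes message~1
at any rate below $C_1$. Thus $(C_1,R_2^*)$ is in the capacity region, and receiver~1 recovers
both messages there. Letting $\varepsilon\to0$ in \eqref{eq:C} gives the matching converse.
Exchanging the users completes the proof of Theorem~\ref{thm:main}.
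\end{proof}

\subsection{Discussion}
\label{sec:discussion}

\begin{example}
\label{ex:index}
In the April 2015 revision of \cite{Sason15}, the coefficient of $\varepsilon$ in
\eqref{eq:B} appears as $1+\frac{1+P_1}{a_{21}P_2}$, with the corresponding exchange in the
bound on $R_1$. In that form the inequality can fail. Take $P_1=P_2=1$, $a_{12}=0.01$ and
$a_{21}=0.5$. Treating interference as noise achieves
\[
R_1=C_1-\varepsilon \quad\text{with}\quad
\varepsilon=\tfrac12\log\tfrac{202}{201}<0.0025,
\qquad R_2=\tfrac12\log\tfrac53>0.255.
\]
The printed bound would require $R_2\le\frac12\log\frac32+5\varepsilon<0.216$. The slip is only
one of labeling. The outer bound used at that point of \cite{Sason15} belongs to the channel
that keeps only the interference at receiver~1, and the gain of that link is $a_{12}$. With this
reading, the computation there gives exactly \eqref{eq:B}. The two forms agree when
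$a_{12}=a_{21}$.
\end{example}

\begin{remark}
\label{rem:linear}
The proofs of \eqref{eq:B} and \eqref{eq:C} do not involve $a_{21}$. These bounds therefore
also hold for one-sided and mixed GICs with $0<a_{12}<1$. Furthermore, if $P_1>1$, then
$x=\frac{P_1-1}{P_1+1}$ satisfies $\delta(x)=x$. In this case \eqref{eq:step} and the
monotonicity of $I_U$ lead from $I_U(1/a)$ down to $I_U(1)$ in $\lceil\kappa/x\rceil$ steps, so
\[
R_2\le R_2^*+\Bigl(1+\Bigl\lceil\kappa\,\frac{P_1+1}{P_1-1}\Bigr\rceil\Bigr)\varepsilon.
\]
For $P_1\le1$, the bound \eqref{eq:C} has the order $\sqrt\varepsilon$ of \cite{PW16}, which is
weaker than the linear order of \cite{GN22}.
\end{remark}

\begin{remark}
Several ingredients of Section~\ref{sec:explicit} are borrowed. The side information $S$ in the
proof of \eqref{eq:A} is that of \cite{ETW08}. Once the EPI is granted, the deduction of
\eqref{eq:B} is the known one \cite{Costa85,Kramer04,PW16}. What is gained here is that a single
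lemma with an elementary proof replaces both outer bounds and the results beneath them.

In that lemma, \eqref{eq:han} is Han's inequality \cite{Han78}, and the optimization over
$\lambda$ is standard \cite{DCT91}. The case $\lambda=\frac12$ is the well-known derivation of
the EPI from subadditivity when one summand is symmetric (see \cite{CEL10}). The $V_i$ are the
increments of a Brownian bridge, so the proof can be viewed as a finite counterpart of Lehec's
stochastic arguments \cite{Lehec13}. Tan and Jafar \cite{TJ26} spread an observation over many
rows in the same way, but take the concavity that they need from Costa's EPI.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:genie} follows the tradition of genie-aided converses
\cite{Kramer04,ETW08}. As in \cite{AV09}, the side information is tuned so that it costs nothing
in the extremal case, which here is $U=0$ with $X_1$ Gaussian. Artificial observations are also
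the basis of \cite{GN22}. The closest step that we know of is in \cite{TJ26}, where a pair of
observations is rotated so that one input disappears from one of them, in order to bound the
sum-rate. We have not found Lemma~\ref{lem:genie}, or the resulting proof of
Conjecture~\ref{conj:costa}, in the literature.
\end{remark}

\section{Summary and Outlook}
\label{sec:summary}
The bounds of \cite[Theorem~1]{Sason15} follow from one inequality for exchangeable vectors,
applied once to each user. The exact corner points follow from one extra observation at a
receiver and a $2\times2$ change of variables. The proofs of \cite{PW16,Rioul16} compare the
output entropy with that produced by a Gaussian input, which calls for a transport argument.
Lemma~\ref{lem:genie} avoids this comparison by showing directly that the mutual information of
the interference is almost constant over a range of SNRs.

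Two questions are left open here:
\begin{enumerate}
\item Can a single application of a variant of Lemma~\ref{lem:genie} give an error term that is
linear in $\varepsilon$ for $P_1\le1$, as Remark~\ref{rem:linear} does for $P_1>1$?
\item Can several noisy copies of the interference, used together, determine the slope of the
capacity region at a corner point?
\end{enumerate}

\end{document}
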